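\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{An elementary proof of the existence criterion\\
for Einstein metrics on solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jablonski showed that one can tell whether a solvable Lie group has a
left-invariant Einstein metric from the adjoint representation, the commutator
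subalgebra, and the infinitesimal deformations of an arbitrary metric on that
subalgebra. We give a short proof that starts from the formula for the Ricci
tensor. It uses only linear algebra, basic facts on solvable Lie algebras, and
two elementary minimizations. The structure theorems of Heber and Lauret are
not assumed; what is needed of them is proved in about a page.
\end{abstract}

\section{Introduction}

A left-invariant metric on a Lie group is an inner product on its Lie algebra,
and the Einstein condition $\Ric=cI$ is a system of algebraic equations for that
inner product. Checking a given metric is easy. The difficulty is to decide
whether the non-compact space of all inner products contains a solution.

\begin{question}
Can the existence of an Einstein metric on a solvable Lie group be decided from
the Lie algebra and one arbitrarily chosen metric?
\end{question}

The main theorem of Jablonski \cite[Theorem 10.1]{Jab11} says that it can, by an
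explicit test. We give a simpler proof of this theorem.

\bigskip\noindent
\textbf{Theorem \ref{main}.} \textit{Let $G$ be a solvable Lie group with Lie
algebra $\mf s\neq0$. Fix any Cartan subalgebra $\mf a$ of $\mf s$ and any inner
product $g_0$ on $\mf n=[\mf s,\mf s]$. Then $G$ has a left-invariant Einstein
metric if and only if one of the two tests in Section \ref{sec:alg} is passed.
These tests involve only the adjoint representation of $\mf s$, the Lie algebra
$\mf n$, and the infinitesimal deformations of $g_0$.}

\bigskip
One test detects flat metrics. The other detects negative Einstein metrics and
has three parts.
\begin{enumerate}
\item $\mf s=\mf a\oplus\mf n$, and each non-zero element of $\mf a$ acts
semisimply with non-zero real part.
\item A derivation $\phi$ of $\mf n$, computed from this action, satisfies
$\tr\phi D=\tr D$ for all $D\in\Der(\mf n)$.
\item Among the deformations $g_0(e^{-\tau X}\cdot,e^{-\tau X}\cdot)$ that are
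compatible with a maximal torus of derivations and orthogonal to it, every
non-trivial one whose scalar curvature stays bounded as $\tau\to\infty$
increases volume.
\end{enumerate}

\begin{remark*}
The test in \cite{Jab11} uses a reductive algebra of derivations where we use a
torus. The appendix derives that form as well, and with it the criterion for
nilsolitons \cite[Theorem 9.1]{Jab11}. Remark \ref{corrections} records two small
corrections to the original test. The results of \cite{Jab11} on isometry groups
and direct sums are not treated here.
\end{remark*}

The proof in \cite{Jab11} has two halves. The first reduces the problem to
$\mf n$. It uses Heber's structure theory \cite{Heb98} and Lauret's theorem that
Einstein solvmanifolds are standard \cite{Lau10,Lau11}, which rests on a
stratification of the space of brackets. The second half starts from
Nikolayevsky's closed orbit criterion \cite{Nik11}, passes to a centralizer, and
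applies the real Hilbert--Mumford criterion \cite{Bir71,RS90}. Mostow's theorems
on algebraic groups enter both halves. The later accounts \cite{GJ19,Jab21} rest
on the same foundations. B\"ohm and Lafuente \cite{BL17} reprove the underlying
closed orbit and stratification theorems in a self-contained way. We know of no
earlier proof that dispenses with those two theorems.

None of these results is used in our proof of Theorem \ref{main}. For the first
half we take the filtration of $\mf s$ whose weights are closest to
$(1,\dots,1)$. Truncating the weights at zero shows that they are non-negative.
Expanding one square then identifies this filtration with the mean curvature
term of the Einstein equation. For the second half we minimize an explicit
function on the symmetric operators commuting with a maximal torus. The
resulting metric is automatically compatible with $\mf a$. Besides linear
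algebra, we quote only the formula for the Ricci tensor, Lie's theorem, and the
conjugacy of Cartan subalgebras in a solvable Lie algebra.

Several of the ideas come from earlier work. The optimal filtration and the
argument for its uniqueness are Kempf's \cite{Kem78}; such filtrations of
algebras are studied in \cite{Jon24}. Pairing the Einstein equation with the
optimal operator is the central idea of \cite{Lau10}, where the operator is
attached to $\mf n$. The non-negative operator attached to the whole Lie algebra
is used in \cite{BL18}. The trace argument that yields normal operators follows
\cite{Heb98,Lau11,LL14}. The function in Section \ref{sec:nil} is a Kempf--Ness
function \cite{KN79}, close to the one in \cite{Nik11}, and the passage to the
centralizer of a torus is familiar from work on polystability
\cite{Mun10,BW23}. Our contribution is the short route: truncation and Schur's
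inequality replace the strata and their semistable vectors, and the torus
replaces the theory of reductive groups.

\bigskip
\textit{Table of Contents.} Section \ref{sec:ric} collects curvature formulas.
Section \ref{sec:filt} constructs the optimal filtration, and Section
\ref{sec:str} deduces the structure of Einstein solvable Lie algebras. Section
\ref{sec:nil} treats nilsolitons. Section \ref{sec:alg} states and proves the
tests.

\section{Metric Lie algebras}\label{sec:ric}

All Lie algebras are real and finite-dimensional. For an operator $E$ on a
Euclidean space we write $S(E)=\frac12(E+E^t)$ and $|E|^2=\tr EE^t$.

\subsection*{Real parts and tori}

The \emph{real part} $E^\R$ of an operator $E$ acts as $\operatorname{Re}\alpha$
on the generalized $\alpha$-eigenspace of the complexification. It is a real
operator, diagonalizable over $\R$, and a polynomial in $E$. If $E$ is normal,
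then $E^\R=S(E)$. If $E$ is a derivation, then so is $E^\R$, because the
generalized eigenspaces form a grading.

A \emph{torus} is a subspace of $\Der(\mf g)$ consisting of commuting semisimple
operators. On a torus the map $D\mapsto D^\R$ is linear. Some inner product on
$\mf g$ makes all elements of a given torus normal: choose a basis of
$\mf g^{\mathbb C}$ that consists of common eigenvectors and is stable under
conjugation, and declare it unitary. A maximal torus $\mf t$ contains every
semisimple derivation commuting with $\mf t$. It therefore contains the real
parts of its elements. For an inner product as above it is closed under
transposition, since $D^t=2D^\R-D$.

\subsection*{The Ricci operator}

Let $\mf g$ have bracket $\mu=[\cdot,\cdot]$ and an inner product with
orthonormal basis $\{e_i\}$. The actions of $GL(\mf g)$ and $\mf{gl}(\mf g)$ on
brackets are
$$h\cdot\mu=h\mu(h^{-1}\cdot,h^{-1}\cdot),\qquad
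E\cdot\mu=E\mu(\cdot,\cdot)-\mu(E\cdot,\cdot)-\mu(\cdot,E\cdot).$$
We use the norm $|\mu|^2=\sum_{i,j}|\mu(e_i,e_j)|^2$, for which $E$ and $E^t$ act
as adjoint operators. By \cite[7.38]{Bes87},
\begin{equation}\label{ric}
\Ric=M-\tfrac12B-S(\ad H).
\end{equation}
Here $\ip{Bx,y}=\tr(\ad x\ad y)$, the \emph{mean curvature vector} $H$ is defined
by $\ip{H,x}=\tr\ad x$, and
\begin{equation}\label{M}
\ip{Mx,y}=-\tfrac12\tr\big((\ad x)^t\ad y\big)
+\tfrac14\sum_{i,j}\ip{[e_i,e_j],x}\ip{[e_i,e_j],y}.
\end{equation}
Equivalently,
\begin{equation}\label{moment}
\tr ME=\tfrac14\ip{E\cdot\mu,\mu}\qquad\text{for all }E\in\mf{gl}(\mf g).
\end{equation}
In particular $\tr M=-\frac14|\mu|^2$. A derivation $D$ satisfies $D\cdot\mu=0$,
so for every $E$
\begin{equation}\label{der}
\tr MD=0,\qquad \tr\big([M,D]E\big)=\tr\big(M[D,E]\big)
=\tfrac14\ip{E\cdot\mu,D^t\cdot\mu}.
\end{equation}
From \eqref{ric} and \eqref{M} we also read off
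\begin{equation}\label{perp}
\ip{\Ric a,a}=-|S(\ad a)|^2\qquad\text{for }a\perp[\mf g,\mf g].
\end{equation}

\begin{lemma}\label{semidirect}
Let $\mf g=\mf b\oplus\mf m$ be the orthogonal sum of a subalgebra $\mf b$ and a
nilpotent ideal $\mf m$. Put $A_i=\ad b_i|_{\mf m}$, where $\{b_i\}$ is an
orthonormal basis of $\mf b$. Let $M_{\mf m}$ be the operator \eqref{M} of
$\mf m$.
\begin{enumerate}
\item[(i)] We have $H\in\mf b$ and $B\mf m=0$. The $\mf m$-block of $M$ is
$M_{\mf m}+\frac12\sum_i[A_i,A_i^t]$.
\item[(ii)] Suppose that $\mf b$ is abelian and acts on $\mf m$ by normal
operators. Then $\Ric$ preserves $\mf b$ and $\mf m$, and
$$\ip{\Ric b,b}=-\tr\big((\ad b)^\R\big)^2\quad(b\in\mf b),\qquad
\Ric|_{\mf m}=M_{\mf m}-(\ad H)^\R|_{\mf m}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\mf m$, the operator $\ad x$ maps each ideal of the chain
$\mf g\supset\mf m\supset[\mf m,\mf m]\supset[\mf m,[\mf m,\mf m]]\supset\cdots$
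into the next. So $\tr(E\ad x)=0$ whenever $E$ preserves the chain. Taking $E=I$
gives $H\in\mf b$, and taking $E=\ad y$ gives $B\mf m=0$. In $\ip{Mx,x}$, the
terms of \eqref{M} involving some $b_i$ add up to
$\frac12\sum_i(|A_i^tx|^2-|A_ix|^2)$. This proves (i).

In (ii), each $\ad b$ is normal on $\mf g$. So $(\ad b)^t$ is a polynomial in
$\ad b$ and preserves the chain. Since $b\perp[\mf g,\mf g]$, formula \eqref{M}
gives $\ip{Mb,x}=0$. The claims now follow from (i), \eqref{ric} and
\eqref{perp}.
\end{proof}

In particular, $\Ric=M$ on a nilpotent Lie algebra.

\section{Filtrations of a Lie bracket}\label{sec:filt}

Let $\mathcal D$ be the set of operators on $\mf g$ that are diagonalizable over
$\R$. For $X\in\mathcal D$, let $F_X(\lambda)$ be the sum of the eigenspaces with
eigenvalue at least $\lambda$. Write $X\sim Y$ if $F_X=F_Y$. The class of $X$ is
$X+\mf u_X$, where $\mf u_X$ consists of the operators that map each
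$F_X(\lambda)$ into $\sum_{\lambda'>\lambda}F_X(\lambda')$. Two facts will be used
repeatedly.
\begin{itemize}
\item For any inner product, each class contains exactly one symmetric operator.
Its eigenspaces are the successive orthogonal complements in the filtration.
\item If $E$ preserves $F_X$, then $[E,X]\in\mf u_X$, and $\tr EX$ depends only on
the class of $X$.
\end{itemize}

\begin{defin}
An operator $X\in\mathcal D$ is admissible if
$[F_X(\lambda),F_X(\lambda')]\subset F_X(\lambda+\lambda')$ for all
$\lambda,\lambda'$.
\end{defin}

Admissibility depends only on the class, and every derivation in $\mathcal D$ is
admissible. Take a basis with $Xe_i=x_ie_i$, and write
$[e_i,e_j]=\sum_kc_{ij}^ke_k$. Then $X$ is admissible exactly when
\begin{equation}\label{cone}
x_k-x_i-x_j\geq0\qquad\text{whenever }c_{ij}^k\neq0 .
\end{equation}
These numbers are the eigenvalues with which $X$ acts on the components of
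$\mu$. If $X$ is symmetric and admissible, \eqref{moment} in an orthonormal
eigenbasis gives
\begin{equation}\label{positive}
\tr MX=\tfrac14\sum_{i,j,k}(x_k-x_i-x_j)(c_{ij}^k)^2\geq0,
\quad\text{with equality only if }X\in\Der(\mf g).
\end{equation}
Moreover, $\ad e_i$ is nilpotent when $x_i>0$. Hence
\begin{equation}\label{killing}
\tr BX=0\qquad\text{if $X$ is symmetric, admissible and positive semidefinite.}
\end{equation}

\begin{lemma}\label{optimal}
On any Lie algebra $\mf g$, the function $q(X)=\tr(X-I)^2$ attains a minimum
among admissible operators. Every minimizer has non-negative eigenvalues.
\end{lemma}

\begin{proof}
For each basis, \eqref{cone} defines a closed convex cone of vectors
$x\in\R^{\dim\mf g}$. The cone depends only on which $c_{ij}^k$ vanish, so
finitely many cones occur. The function $q=\sum(x_i-1)^2$ attains a minimum on
their union.

Let $X$ and $Y$ be minimizers. Any two flags in a vector space have a common
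adapted basis. Replacing $X$ and $Y$ by equivalent operators, we may therefore
assume that both are diagonal in one basis. They then lie in the same cone, and
strict convexity of $q$ gives $X=Y$. Thus all minimizers have the same
filtration. This filtration is preserved by every automorphism, in particular by
the $e^{\tau\ad y}$, so it consists of ideals.

In an eigenbasis of a minimizer, $c_{ij}^k\neq0$ therefore implies
$x_k\geq\max(x_i,\,x_j,\,x_i+x_j)$. It follows that the numbers
$x_i^+=\max(x_i,0)$ also satisfy \eqref{cone}. If some $x_i$ were negative, they
would give a smaller value of $q$.
\end{proof}

\section{The structure of Einstein solvable Lie algebras}\label{sec:str}

\begin{thm}[Heber, Lauret]\label{structure}
Let $\mf s$ be a solvable metric Lie algebra with $\Ric=-I$, and let
$\mf n=[\mf s,\mf s]$. Then $\mf n^\perp$ is an abelian subalgebra acting on
$\mf n$ by normal operators. It contains $H$, and $\ad H$ is invertible on
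$\mf n$.
\end{thm}

\begin{proof}
Put $D=\ad H$ and $T=S(D)$. The Einstein equation reads
\begin{equation}\label{einstein}
M-\tfrac12B=T-I .
\end{equation}

\textbf{Step 1: $T$ is a positive semidefinite derivation.}
We have $\tr MD=0$ by \eqref{der}. We also have
$\tr BD=\sum_i\ip{B[H,e_i],e_i}=0$, by invariance of the Killing form. As $M$ and
$B$ are symmetric, \eqref{einstein} gives $\tr\big((T-I)T\big)=0$.

Let $X$ be a symmetric minimizer from Lemma \ref{optimal}, applied to $\mf s$. By
\eqref{einstein} and \eqref{killing}, $\tr\big((T-I)X\big)=\tr MX$. Expanding
$X-I=(X-T)+(T-I)$ gives
\begin{equation}\label{square}
|X-I|^2=|X-T|^2+2\tr MX+|T-I|^2 .
\end{equation}
Now put $D$ in triangular form in a unitary basis of $\mf s^{\mathbb C}$. The
diagonal entries of $T$ are then the real parts of the eigenvalues of $D$. This
gives Schur's inequality $q(D^\R)\leq|T-I|^2$. Since $D^\R$ is admissible,
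$$|X-I|^2=q(X)\leq q(D^\R)\leq|T-I|^2 .$$
Comparing with \eqref{square} and \eqref{positive}, we find that $X=T$ and that
$X$ is a derivation.

Consequently $\mf s$ is the orthogonal sum of the subalgebra $\mf b=\ker T$ and
the nilpotent ideal $\mf m=\operatorname{im}T$.

\medskip
\textbf{Step 2: $\mf b$ acts on $\mf m$ by commuting normal operators.}
Take $A_i$ as in Lemma \ref{semidirect} and put $Q=\sum_i[A_i,A_i^t]$. The
$\mf m$-block of \eqref{einstein} is
$$M_{\mf m}+\tfrac12Q=(T-I)|_{\mf m}.$$
Multiply by $Q$ and take traces. Each $A_i$ commutes with $T|_{\mf m}$, because
$T$ is a derivation vanishing on $\mf b$. So the right side contributes zero. By
\eqref{der}, applied to the bracket $\mu_{\mf m}$ of $\mf m$,
$$\tfrac14\sum_i|A_i^t\cdot\mu_{\mf m}|^2+\tfrac12|Q|^2=0 .$$
Thus $Q=0$. By Lie's theorem, the $A_i$ are upper triangular in a common unitary
basis of $\mf m^{\mathbb C}$. In that basis
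$$0=\sum_j j\,Q_{jj}=\sum_i\sum_{j<k}(j-k)\,|(A_i)_{jk}|^2,$$
so all the $A_i$ are diagonal.

\medskip
\textbf{Step 3: $\mf b$ is abelian and $\mf m=\mf n$.}
Suppose $[\mf b,\mf b]\neq0$, and let $\mf z$ be the last non-zero term of the
derived series of $\mf b$. By Step 2, $\mf z$ commutes with $\mf m$, so it is an
abelian ideal of $\mf s$. The orthogonal projection $P$ onto $\mf z$ is therefore
admissible. By \eqref{positive}, \eqref{killing} and \eqref{einstein},
$$0\leq\tr MP=\tr\big((T-I)P\big)=-\dim\mf z,$$
a contradiction. So $\mf b$ is abelian, and $\mf n\subset\mf m$. Finally,
$H\in\mf b$ by Lemma \ref{semidirect}. The operator $\ad H|_{\mf m}$ is
invertible because its symmetric part is positive definite. Hence
$\mf m=[H,\mf m]\subset\mf n$.
\end{proof}

\section{Pre-Einstein derivations and nilsolitons}\label{sec:nil}

In this section $\mf n$ is a nilpotent Lie algebra with bracket $\mu$. Following
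\cite{Nik11}, a derivation $\phi\in\mathcal D$ is called \emph{pre-Einstein} if
\begin{equation}\label{pre}
\tr\phi D=\tr D\qquad\text{for all }D\in\Der(\mf n).
\end{equation}

\begin{defin}
Let $\mf k\subset\Der(\mf n)$ be a subalgebra. A non-zero admissible operator $X$
is $\mf k$-destabilizing if $\mf k$ preserves $F_X$, if $\tr XD=0$ for all
$D\in\mf k$, and if $\tr X\geq0$.
\end{defin}

All of these conditions depend only on the class of $X$. To look for a
destabilizing operator, one may therefore fix \emph{any} inner product and
examine only symmetric operators.

\begin{thm}\label{nil}
Let $\mf t\subset\Der(\mf n)$ be a maximal torus, and let $\phi\in\mf t$ have real
eigenvalues. The following are equivalent.
\begin{enumerate}
\item[(a)] Some inner product on $\mf n$ has $M=\phi-I$.
\item[(b)] The derivation $\phi$ is pre-Einstein, and no operator is
$\mf t$-destabilizing.
\item[(c)] Some inner product on $\mf n$ has $M=\phi-I$ and makes every element
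of $\mf t$ normal.
\end{enumerate}
\end{thm}

The metric is produced by the next proposition. Only the case $\mf k=\mf t$ is
needed outside the appendix.

\begin{prop}\label{exist}
Fix an inner product on $\mf n$ and a subalgebra $\mf k\subset\Der(\mf n)$ closed
under transposition. Let $\phi$ be a symmetric central element of $\mf k$
satisfying \eqref{pre}. Suppose that no symmetric operator commuting with
$\mf k$ is $\mf k$-destabilizing. Then some inner product on $\mf n$ has
$M=\phi-I$ and gives the elements of $\mf k$ the same transposes as before.
\end{prop}

\begin{proof}
Let $\mf p$ be the space of symmetric operators commuting with $\mf k$, and
define
$$f(X)=\tfrac18|e^{-X}\cdot\mu|^2+\tr\big((\phi-I)X\big),\qquad X\in\mf p .$$

\textbf{Step 1: $f$ attains a minimum.}
The orthogonal projection $\mf{gl}(\mf n)\to\mf k$ commutes with transposition
and with $\ad\mf k$. Hence $\mf p=(\mf p\cap\mf k)\oplus\mf q$, where
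$\mf q=\mf p\cap\mf k^\perp$. An element $Z\in\mf p\cap\mf k$ is a derivation
commuting with $\mf p$, so $f(X+Z)=f(X)$ by \eqref{pre}. It is therefore enough
to minimize $f$ on $\mf q$.

For a unit vector $X\in\mf q$ we have, in an orthonormal eigenbasis,
$$f(\tau X)=\tfrac18\sum_{i,j,k}e^{-2\tau(x_k-x_i-x_j)}(c_{ij}^k)^2-\tau\tr X .$$
This is convex in $\tau$ and tends to $+\infty$ as $\tau\to+\infty$. Indeed,
either one of the exponential terms grows, or $X$ is admissible and then
$\tr X<0$ by hypothesis. The open sets $\{X: f(\tau X)>f(0)\}$ therefore cover
the unit sphere of $\mf q$, and by convexity they increase with $\tau>0$. By
compactness, one of them contains the sphere. So $f>f(0)$ outside a ball in
$\mf q$, and $f$ attains its minimum at some $X_0$.

\medskip
\textbf{Step 2: the minimum gives the metric.}
Put $h=e^{-X_0}$ and $\nu=h\cdot\mu$, and let $M_\nu$ be the operator \eqref{M} of
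$\nu$. Given $Y\in\mf p$, define $X_\tau\in\mf p$ by
$e^{-2X_\tau}=he^{-2\tau Y}h$. Then $e^{-\tau Y}h=u_\tau e^{-X_\tau}$ with
$u_\tau$ orthogonal. Taking determinants shows that $X_\tau$ and $X_0+\tau Y$ have
the same trace on each eigenspace of $\phi$. Hence
$$f(X_\tau)=\tfrac18|e^{-\tau Y}\cdot\nu|^2+\tr\big((\phi-I)(X_0+\tau Y)\big).$$
The derivative at $\tau=0$ vanishes. By \eqref{moment}, this says
$\tr\big((\phi-I-M_\nu)Y\big)=0$.

Since $h$ commutes with $\mf k$, the elements of $\mf k$ and their transposes are
derivations of $\nu$. By \eqref{der}, $M_\nu$ commutes with $\mf k$. We may thus
take $Y=\phi-I-M_\nu$, which gives $M_\nu=\phi-I$. Now $h$ is an isometric
isomorphism from $(\mu,\ip{h\cdot,h\cdot})$ to $(\nu,\ip{\cdot,\cdot})$ that
commutes with $\mf k$. So $\ip{h\cdot,h\cdot}$ is the required inner product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}]
Assume (b), and choose an inner product making the elements of $\mf t$ normal.
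Then $\mf t$ is closed under transposition and $\phi$ is symmetric, so
Proposition \ref{exist} gives (c). Clearly (c) implies (a).

Assume (a). Then \eqref{pre} follows from \eqref{der}. Suppose that $X$ is
$\mf t$-destabilizing. We may take $X$ symmetric for the inner product in (a).
Since $\tr\phi X=0$, we have $\tr MX=-\tr X\leq0$. By \eqref{positive}, $X$ is a
derivation.

Put $U=\mf u_X\cap\Der(\mf n)$. The commuting semisimple operators $\ad D$,
$D\in\mf t$, map $\R X\oplus U$ into $U$. So $U$ has an invariant complement in
$\R X\oplus U$, and they vanish on it. This complement is spanned by a derivation
$Y\sim X$ commuting with $\mf t$. By maximality $Y\in\mf t$, so
$0=\tr XY=\tr X^2$. This contradicts $X\neq0$.
\end{proof}

\section{Algorithm for the existence of an Einstein metric}\label{sec:alg}

A \emph{Cartan subalgebra} is a nilpotent subalgebra equal to its own normalizer.
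One is obtained as the generalized kernel of $\ad x$ for generic $x$. Any two
Cartan subalgebras of a real solvable Lie algebra are conjugate under an
automorphism \cite[Ch.~VII, \S3, no.~4]{Bou05}.

\begin{thm}\label{main}
Let $G$ be a solvable Lie group with Lie algebra $\mf s\neq0$. Fix any Cartan
subalgebra $\mf a$ of $\mf s$ and any inner product $g_0$ on
$\mf n=[\mf s,\mf s]$. Then $G$ has a left-invariant Einstein metric if and only
if one of the two tests below is passed. These tests involve only the adjoint
representation of $\mf s$, the Lie algebra $\mf n$, and the infinitesimal
deformations of $g_0$.
\end{thm}

The ideal $\mf n$ is nilpotent by Lie's theorem, and every subalgebra
complementary to it is abelian. Since $\mf n\neq\mf s$, formula \eqref{perp}
excludes a positive Einstein constant. Two cases remain.

\subsection*{Ricci flat metrics}

\noindent\textbf{Test.} \textit{A Ricci flat metric exists if and only if
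$\mf s=\mf a\oplus\mf n$, the ideal $\mf n$ is abelian, and every $\ad a$,
$a\in\mf a$, is semisimple with real part zero.}

\begin{proof}
If the conditions hold, choose an inner product with $\mf a\perp\mf n$ for which
every $\ad a|_{\mf n}$ is normal. Lemma \ref{semidirect} gives $\Ric=0$.

Conversely, let $\Ric=0$ and put $\mf b=\mf n^\perp$. By \eqref{perp}, $\ad b$ is
skew-symmetric for $b\in\mf b$, so it preserves $\mf b$. Hence $\mf b$ is an
abelian subalgebra. Lemma \ref{semidirect} gives $M_{\mf n}=0$, and taking the
trace shows that $\mf n$ is abelian. Thus $\mf n=[\mf b,\mf n]$. By
skew-symmetry, no non-zero element of $\mf n$ commutes with $\mf b$. So $\mf b$ is
a Cartan subalgebra satisfying the conditions, and by conjugacy $\mf a$ satisfies
them too.
\end{proof}

These metrics are flat, since the Levi-Civita connection is
$\nabla_{b+x}=\ad b$ for $b\in\mf n^\perp$ and $x\in\mf n$. This case goes back to
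\cite{AK75,Mil76}.

\subsection*{Einstein metrics of negative scalar curvature}

\noindent\textbf{Test.} \textit{An Einstein metric of negative scalar curvature
exists if and only if all three of the following steps succeed.}

\medskip\noindent
\textbf{Step 1} (the adjoint representation)\textbf{:} Check that
$\mf s=\mf a\oplus\mf n$, and that $\ad a$ is semisimple with $(\ad a)^\R\neq0$ for
every non-zero $a\in\mf a$.

If so, $(a,a')=\tr\big((\ad a)^\R(\ad a')^\R\big)$ is an inner product on $\mf a$.
Define $H_0\in\mf a$ by $(H_0,a)=\tr\ad a$, and put $\phi=(\ad H_0)^\R|_{\mf n}$.

\medskip\noindent
\textbf{Step 2} (the commutator subalgebra)\textbf{:} Check that
$\tr\phi D=\tr D$ for all $D\in\Der(\mf n)$.

\medskip\noindent
\textbf{Step 3} (deformations of $g_0$)\textbf{:} Choose any maximal torus
$\mf t\subset\Der(\mf n)$ containing $\ad\mf a|_{\mf n}$. Consider the non-zero
$g_0$-symmetric operators $X$ such that $\mf t$ preserves $F_X$ and $\tr XD=0$ for
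all $D\in\mf t$. Check that each of them that satisfies \eqref{cone} has
$\tr X<0$.

\begin{remark*}
The $g_0$-symmetric operators are the infinitesimal deformations of $g_0$. The
metric $g_0(e^{-\tau X}\cdot,e^{-\tau X}\cdot)$ has scalar curvature
$-\frac14|e^{-\tau X}\cdot\mu|^2$, and its volume element is $e^{-\tau\tr X}$ times
that of $g_0$. This gives the description of Step 3 in the introduction. As in
\cite{Jab11}, this step ranges over a continuum of operators, and we make no
claim about its computational cost.
\end{remark*}

\subsection*{Proof of the test}

Step 3 says precisely that no operator is $\mf t$-destabilizing. Also
$\phi\in\mf t$, because $\mf t$ contains the real parts of its elements.

Suppose that the three steps succeed. Give $\mf n$ the inner product of Theorem
\ref{nil}(c), give $\mf a$ the inner product $(\cdot,\cdot)$, and make them
orthogonal. The mean curvature vector is then $H_0$. Lemma \ref{semidirect} gives
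$\Ric=-I$ on $\mf a$, and $\Ric=(\phi-I)-\phi=-I$ on $\mf n$.

Conversely, take an Einstein metric, scaled so that $\Ric=-I$. By Theorem
\ref{structure}, $\mf n^\perp$ is abelian and contains an element acting
invertibly on $\mf n$. It is therefore a Cartan subalgebra. After pulling the
metric back by an automorphism, we may assume $\mf n^\perp=\mf a$. The operators
$\ad a$ are then normal, hence semisimple, and Lemma \ref{semidirect} gives
$$\ip{a,a}=\tr\big((\ad a)^\R\big)^2,\qquad M_{\mf n}=(\ad H)^\R|_{\mf n}-I .$$
The first equation shows that Step 1 succeeds and that $H=H_0$. The second is
condition (a) of Theorem \ref{nil}. So Steps 2 and 3 succeed, for every choice of
$\mf t$ and $g_0$. This completes the proof of Theorem \ref{main}. \qed

\begin{remark}\label{corrections}
The test in \cite[Section 10]{Jab11} looks for an element of $\mf s$ that acts on
$\mf n$ as a positive pre-Einstein derivation, and then examines its centralizer.
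That centralizer is a Cartan subalgebra, so this corresponds to our Steps 1
and 2. Two corrections are needed.

1) A real part must be taken, as is done in \cite[Section 2]{GJ19}. Let $\R$ act
on $\mf n=\R^2$ by
$\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$. The semidirect
product is Einstein by Lemma \ref{semidirect}. Yet no element acts on $\mf n$ as
$I$, which is the only pre-Einstein derivation.

2) Semisimplicity is not automatic. Let $\mf a$ be spanned by $I$ and
$E_{12}+E_{33}$, acting on $\mf n=\R^3$. Then $\mf a$ is abelian, contains the
pre-Einstein derivation, and has no non-zero element with purely imaginary
spectrum. But $E_{12}+E_{33}$ is not semisimple, so $\mf a\ltimes\mf n$ has no
Einstein metric.
\end{remark}

\appendix
\section{Appendix: The nilsoliton test in its original form}

This appendix is not needed for Theorem \ref{main}. It shows that the same
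argument yields the test of \cite[Section 9]{Jab11}. One further result is used:
a completely reducible algebraic subalgebra of $\mf{gl}(n,\R)$ is closed under
transposition for some inner product \cite{Mos55}.

A \emph{nilsoliton} is an inner product on a nilpotent Lie algebra $\mf n$ with
$M\in cI+\Der(\mf n)$. If $\mf n$ is not abelian, \eqref{der} gives
$|M|^2=c\tr M$, so $c<0$ and we may rescale to $c=-1$. If $\mf n$ is abelian, we
may also take $c=-1$.

\begin{thm}[Jablonski]
Let $\mf n$ be nilpotent, and let $\phi\in\Der(\mf n)$ be any solution of
\eqref{pre}. Put
$$\mf g_\phi=\{X:[X,\phi]=0,\ \tr X=\tr X\phi=0\},\qquad
\mf h=\mf g_\phi\cap\Der(\mf n).$$
Let $\mf i$ consist of the $X\in\mf g_\phi$ that commute with $\mf h$ and satisfy
$\tr XY=0$ for all $Y$ in the center of $\mf h$. Then $\mf n$ admits a nilsoliton
if and only if
\begin{enumerate}
\item[(i)] $\phi\in\mathcal D$,
\item[(ii)] $\mf h$ is reductive, in the sense that it acts completely reducibly
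on $\mf n$, and
\item[(iii)] $\mf i$ contains no non-zero admissible operator.
\end{enumerate}
In that case some nilsoliton has $M=\phi-I$.
\end{thm}

\begin{proof}
Let $\mf k$ be the centralizer of $\phi$ in $\Der(\mf n)$. By \eqref{pre}, $\mf h$
is the traceless part of $\mf k$. If (i) holds, then $\mf k=\mf h+\R\phi$: either
$\tr\phi=\tr\phi^2>0$, or $\phi=0$ and all derivations are traceless. In that case
$\mf i$ consists of the traceless operators that commute with $\mf k$ and are
trace-orthogonal to its center.

\medskip
\textbf{Necessity.} Let $M=\phi_0-I$ with $\phi_0\in\Der(\mf n)$. If a derivation
$D$ satisfies $[\phi_0,D]=\lambda D$, then \eqref{der} gives
$\lambda|D|^2=\frac14|D^t\cdot\mu|^2$. So the eigenvalues of $\ad\phi_0$ on
$\Der(\mf n)$ are non-negative, and its kernel is closed under transposition.

Write $\phi-\phi_0=\sum_{\lambda\geq0}N_\lambda$ according to these eigenspaces.
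Both $\phi$ and $\phi_0$ satisfy \eqref{pre}, so
$0=\tr\big((\phi-\phi_0)N_0^t\big)=|N_0|^2$. If $N_\lambda$ is the lowest non-zero
term, conjugating $\phi$ by the automorphism $\exp(N_\lambda/\lambda)$ removes it
and otherwise changes only higher terms. Repeating this, we see that $\phi$ is
conjugate to $\phi_0$. After pulling back the metric, we have $\phi=\phi_0$. This
gives (i) and the last assertion. It also gives (ii), since $\mf h$ is now closed
under transposition.

Let $X\in\mf i$ be admissible, and let $X'\sim X$ be symmetric. The symmetric
operator $\phi$ preserves $F_X$, so it commutes with $X'$, and
$\tr MX'=\tr\big((\phi-I)X\big)=0$. By \eqref{positive}, $X'\in\mf k$. Thus $X$
commutes with $X'$, and $X-X'$ is both diagonalizable and nilpotent. So $X=X'$
lies in the center of $\mf k$. Hence $\tr X^2=0$ and $X=0$.

\medskip
\textbf{Sufficiency.} We may assume that $\mf n$ is not abelian. The algebra
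$\mf k$ is algebraic, and it is completely reducible by (i) and (ii). Choose an
inner product for which it is closed under transposition. Then $\phi$ is normal
with real eigenvalues, hence symmetric. Also $\tr(I-\phi)=|I-\phi|^2>0$, because
$I$ is not a derivation.

Suppose that a symmetric $\mf k$-destabilizing operator $X$ commutes with
$\mf k$. Put
$$r=\frac{\tr X}{\tr(I-\phi)}\geq0,\qquad X'=X-r(I-\phi).$$
By \eqref{pre}, $X'\in\mf i$. In a common eigenbasis of $X$ and $\phi$, the
numbers \eqref{cone} for $X'$ are those for $X$ increased by $r$. So $X'$ is
admissible, and $X'=0$ by (iii). As $\mu\neq0$, this forces $r=0$. Then $X=0$, a
contradiction. Proposition \ref{exist} now gives a nilsoliton.
\end{proof}

The proof of sufficiency uses only symmetric elements of $\mf i$. So these are
the only ones to be tested when the initial metric makes $\mf k$ closed under
transposition. Finally, by the last assertion and Theorem \ref{nil}, Step 3 of
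Section \ref{sec:alg} may be replaced by the condition that $\mf n$ admits a
nilsoliton, that is, by (ii) and (iii). This is the form used in \cite{Jab11}.

\end{document}
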